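\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\E{\mathbb E}
\def\Pr{\mathbb P}
\def\Z{\mathbb Z}

\begin{document}
\begin{center}
{\large\bf On the double peak distribution of low energy excitations\\ in the random field Ising model}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .15in
\centerline{\bf ABSTRACT}

\begin{quotation}
Picco and Sourlas observed two narrow peaks in the size distribution of low energy excitations of the critical random field Ising model, and suggested that they survive in infinite volume. We determine when the bulk excitations have two sharp peaks, for Gaussian fields at zero temperature in any dimension $d\ge3$ and at any disorder strength. This happens if and only if exactly two phases coexist and the surface tension is positive. It never happens at the critical point, because sufficiently narrow peaks force long range order at all nearby couplings. It follows that the surface tension vanishes at the transition unless a third phase is present. Where the peaks are sharp, we compute their weights exactly and show that the ratio of the two susceptibilities diverges.
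\end{quotation}

Most of what is known about the phase transition of the three dimensional random field Ising model comes from exact ground state computations. Angl\`es d'Auriac and Sourlas \cite{AAS} argued for a jump of the magnetization. Middleton and Fisher (MF) \cite{MF} and Fytas and Mart\'in-Mayor \cite{FMM} found a continuous transition with a very small magnetization exponent. Picco and Sourlas (PS) \cite{PS} probed the excitations at the critical point with a uniform field of order $L^{-1.48}$. Either almost no spin or almost every spin reversed, and the susceptibilities against and along the magnetization had a ratio of about $233$. They concluded that the sizes of the excitations are bimodal rather than continuously distributed.

On the rigorous side, long range order at weak disorder is due to Imbrie \cite{I} and to Bricmont and Kupiainen \cite{BK}. Ding and Zhuang (DZ) \cite{DZ} gave a short proof using the coarse graining of Fisher, Fr\"ohlich and Spencer (FFS) \cite{FFS}. Ding, Liu and Xia \cite{DLX} reached all temperatures below the pure critical one. These works all need a weak field. To reach the critical point one needs a finite size criterion for order, of the kind known for percolation and the pure Ising model \cite{GM,B}. We prove one here. Like the recent percolation criterion of Wu and Yang \cite{WY}, it rests on $d/2>1$, but the mechanism is different.

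Up to a constant, the Hamiltonian is
$$H_h(\sigma)=J\sum_{\langle xy\rangle}|\sigma_x-\sigma_y|-\sum_xh_x\sigma_x,$$
with $\sigma_x=\pm1$ and independent standard Gaussian fields $h_x$. The lattice is $\Z^d$, $d\ge3$, or the torus with $N=L^d$ sites. The energy is submodular:
\begin{equation}\label{sub}
H_h(\sigma\vee\sigma')+H_h(\sigma\wedge\sigma')\le H_h(\sigma)+H_h(\sigma').
\end{equation}
Let $\sigma^{\pm,R}_x$ be the ground state spin at $x$ in the cube of radius $R$ around $x$ with $\pm$ boundary condition. As $R\to\infty$ these spins converge monotonically to the extremal ground states $\sigma^\pm$. We put
$$D_R=\{x:\sigma_x^{+,R}\ne\sigma_x^{-,R}\},\qquad D=\{x:\sigma_x^+\ne\sigma_x^-\},\qquad m_*=\E\sigma_0^+=\Pr(0\in D).$$
By $J_c$ we mean any boundary point of $\{J:m_*(J)>0\}$.

A \emph{state} is a translation invariant joint law of $(h,\sigma)$ with the Gaussian marginal for $h$. Its \emph{cost} $c(\sigma)\ge0$ is its mean energy per site minus that of the ground state. We use two standard facts. First, states are weakly compact, and the cost passes to the limit, also when $L\to\infty$ and the coupling converges. Second, a state of zero cost on $\Z^d$ is almost surely a ground state, since otherwise it could be improved in a positive density of disjoint boxes. Such a state lies between $\sigma^-$ and $\sigma^+$, which have zero cost. We say that there are \emph{exactly two phases} if $m_*>0$ and in every state of zero cost $\sigma\in\{\sigma^+,\sigma^-\}$ almost surely.

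Let $m_\ell(\sigma)$ be the average of $\sigma$ over $W_\ell=\{0,\dots,\ell-1\}^d$. We measure the width of two peaks located at $\pm m$ by
$$w_\ell(m,c)=\sup\Big\{\E\big|\,|m_\ell(\sigma)|-m\,\big|\ :\ \sigma\text{ a state on }\Z^d,\ c(\sigma)\le c\Big\}.$$
The cost $K\ell^{-d/2}$ corresponds to the Imry--Ma energy $K\ell^{d/2}$ per cube \cite{IM}. This is very nearly the scale probed by PS.

For the surface tension we combine boundary conditions as in MF and in \cite{AP}. Let $E_{st}$ be the ground state energy of $\{1,\dots,n\}\times\{1,\dots,Q\}^{d-1}$, with free lateral sides and with spins $s$ and $t$ on the planes $x_1=0$ and $x_1=n+1$. Then
$$\Sigma=E_{+-}+E_{-+}-E_{++}-E_{--}\ge0,\qquad \tau=\liminf_{n\to\infty}\liminf_{Q\to\infty}\frac{\E\Sigma}{2Q^{d-1}}.$$

\section{Magnetization}

\begin{theorem}\label{T1}
For every $m\in(0,1]$ there are $K,\eta>0$, depending only on $d$ and $m$, with the following property. If
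$$\liminf_{\ell\to\infty}w_\ell(m,K\ell^{-d/2})<\eta$$
at the coupling $J$, then $m_*>0$ and $\tau>0$ at all couplings in a neighbourhood of $J$. In particular, at $J_c$ this lower limit is at least $\eta$.
\end{theorem}

The idea is to amplify rare domain walls. Suppose that a cheap state has walls in a small fraction of the cubes. For the price of the Imry--Ma energy, their positions can be made independent of the field. Many independent copies can then be superposed, and the result is a cheap state with walls in a fixed fraction of the cubes. If this is forbidden, walls must be so rare that the prohibition passes to the next scale.

Until the end of Lemma \ref{L3} we work on the torus. We watch the spins on a set $V=V(h)$, which is either the whole lattice or the set $D_R$ for a fixed $R$ and a fixed coupling. It is a local function of $h$, and $V(-h)=V(h)$. Let $v=\Pr(0\in V)\ge v_0>0$. Constants $C$ depend only on $d$ and $v_0$, while $C_V$ may depend on $V$.

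Fix $\theta=10^{-4}2^{-d}$ and $\gamma=\theta/100$. For a cube $W$ define
$$u_W^\pm(\sigma)=\frac{\#\{x\in V\cap W:\sigma_x=\pm1\}}{v|W|},\qquad b_W=\min(u_W^+,u_W^-),$$
$$M_\ell(\sigma)=\E\, b_{W_\ell},\qquad q_\ell(\sigma)=\Pr(b_{W_\ell}\ge\theta).$$
Call $W$ \emph{regular} if $|u_W^++u_W^--1|\le\gamma$. This depends only on $h$. By Chebyshev's inequality it fails for $W_\ell$ with probability at most $C_V/\ell$. The \emph{label} $\lambda_\ell(x)$ is the sign of $u^+-u^-$ in $x+W_\ell$, a tie being resolved by $\sigma_x$.

Let $\ell$ be even. If a cube of side $\ell$ contains two regular cubes of side $\ell/2$ with different labels, it has $b\ge\theta$. Hence
\begin{equation}\label{lab}
\Pr\big(\lambda_{\ell/2}(0)\ne\lambda_{\ell/2}(x)\big)\le\lceil2|x|_\infty/\ell\rceil\,(q_\ell+C_V/\ell).
\end{equation}
For an integer $k$ with $k\ell\le L$ we get
\begin{equation}\label{step}
M_\ell\le M_{k\ell}\le M_\ell+Ck\,(q_\ell+C_V/\ell).
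\end{equation}
The first inequality is the concavity of the minimum. For the second, divide $W_{k\ell}$ into cubes of side $\ell/2$ and count the spins opposite to $\lambda_{\ell/2}(0)$. A subcube with this label contributes its own $b$ to the average, and any other at most $1/v$. Then use (\ref{lab}) and $M_{\ell/2}\le M_\ell$.

\begin{lemma}\label{L1}
Let $\sigma$ be a state and $W=W_\ell$, $\ell\le L$. There is a translation invariant law of $(h,y,X,X')$, where $y$ is a real field independent of $h$, with the following properties.
\begin{enumerate}
\item $X$ and $X'$ are states of cost at most $c(\sigma)+C\ell^{-d/2}$.
\item The field $y$ can be coupled to the original state so that $|y_x-u^+_{x+W}(\sigma)|\le2\gamma$ for all $x$.
\item Except with probability $C_V/\ell$, the cube $W$ is regular and both $u_W^+(X)$ and $u_W^-(X')$ are within $3\gamma$ of $y_0$.
\end{enumerate}
\end{lemma}

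\begin{proof}
Take a grid of at most $CN\ell^{-d}$ points with a point within distance $\gamma v\ell/d$ of every site. Let $Y$ list the values $u^+_{z+W}(\sigma)$ at the grid points $z$, rounded to multiples of $\gamma$. Let $y_x$ be the entry at the grid point nearest to $x$. This gives item 2, and the entropy of $Y$ is at most $CN\ell^{-d}$.

Talagrand's inequality \cite{T} says that a law of relative entropy $I$ with respect to the standard Gaussian can be coupled to it with mean square distance at most $2I$. Apply it to the law of $h$ given $Y$, whose relative entropy is on average at most the entropy of $Y$. We obtain a Gaussian field $\tilde h$, independent of $Y$, with $\E\|h-\tilde h\|_2^2\le CN\ell^{-d}$. Translate $(h,\tilde h,y,\sigma)$ by a uniform random vector. The law becomes translation invariant, $y$ remains independent of $\tilde h$, and $\E|h_0-\tilde h_0|^2\le C\ell^{-d}$. The state $(\tilde h,\sigma)$ therefore costs at most $c(\sigma)+C\ell^{-d/2}$.

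The event $0\in V$ is decided by the position of finitely many fields relative to finitely many hyperplanes. It can differ for $h$ and $\tilde h$ only if these fields lie within $1/\ell$ of a hyperplane or move by more than $1/\ell$. As $d\ge3$, this has probability at most $C_V/\ell$. By Markov's inequality, replacing $V(h)$ by $V(\tilde h)$ changes $u_W^+$ by more than $\gamma$ with probability at most $C_V/\ell$.

Let $(h,y,X)$ have the law of $(\tilde h,y,\sigma)$, and let $(h,y,X')$ have the law of $(-\tilde h,y,-\sigma)$. The marginals of $(h,y)$ agree, so we may take $X$ and $X'$ independent given $(h,y)$.
\end{proof}

Call the pair $(X,X')$ \emph{accurate} on the event of item 3. If an accurate pair is constant on two thirds of $V\cap W$, its two values there are opposite, since $u_W^+(X)$ and $u_W^-(X')$ nearly agree.

Now take copies $(y^i,X^i,X'^i)$, $1\le i\le k$, which are independent given $h$. Let $f_x$ and $f'_x$ be the numbers of plus spins among the $X^i_x$ and among the $X'^i_x$. Let $U_j$ be the configuration which is plus exactly where $f\ge j$, and define $U'_j$ from $f'$. Sorting the copies by repeated use of (\ref{sub}) gives $\sum_{j=1}^kc(U_j)\le k\,c(X)$, and likewise for the $U'_j$. The superpositions that we need are
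$$A_k=\bigvee_{j\ \rm even}(U_j\wedge U'_{k-j}),\qquad B_k=\bigvee_{j\ \rm odd}(U_j\wedge U'_{k-j}),\qquad 0\le j\le k.$$
The constant factors $U_0$ and $U'_0$ can be dropped, and every other factor occurs once. Since costs are nonnegative, (\ref{sub}) gives
\begin{equation}\label{AB}
c(A_k)+c(B_k)\le k\,\big(c(X)+c(X')\big).
\end{equation}
The $j$th term is plus exactly where $k-f'\le j\le f$. Thus
\begin{equation}\label{table}
(A_k,B_k)=\begin{cases}(+,+)&\text{if }f+f'>k,\\ (-,-)&\text{if }f+f'<k,\\ \big((-1)^f,-(-1)^f\big)&\text{if }f+f'=k.\end{cases}
\end{equation}

\begin{lemma}\label{L2}
There is $\eta_0=\eta_0(d,v_0)>0$ such that the following holds for $c_0>0$ and $\ell\le L$. If $M_\ell\le\eta_0$ for all states of cost at most $c_0$, then every state satisfies
$$q_\ell(\sigma)\le C\,\frac{c(\sigma)+\ell^{-d/2}}{c_0}+\frac{C_V}{\ell}.$$
\end{lemma}

\begin{proof}
Let $\epsilon_V=C_V/\ell$ be the bound in item 3 of Lemma \ref{L1}. Put
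$$\epsilon=\ell^{-d/2}+c_0\epsilon_V,\qquad \rho=\sup_\sigma\frac{q_\ell(\sigma)}{c(\sigma)+\epsilon}<\infty.$$
We show that $\rho\le400/c_0$. Suppose not, and choose a state whose values $q=q_\ell(\sigma)$ and $c=c(\sigma)$ satisfy
\begin{equation}\label{ext}
c+\epsilon\le2q/\rho\le qc_0/200.
\end{equation}
Apply Lemma \ref{L1}. The states $X$ and $X'$ cost at most $C_1(c+\epsilon)$, for some $C_1=C_1(d,v_0)\ge1$. We set $a=\theta/(32C_1)$ and $\eta_0=\theta a/200$.

Call a copy \emph{marked} if $\theta/2\le y_0\le1-\theta/2$, and let $p$ be the probability of this event. By (\ref{ext}), $c\le c_0$ and $\epsilon_V\le q/200$. Item 2 and Markov's inequality then give $q/2\le p\le4\eta_0/\theta=a/50$. Choose an odd $n$ with $a\le np\le2a$. Below, $x$ and $z$ are independent uniform sites of $V\cap W$, and all fractions refer to $V\cap W$.

\emph{The first $n$ copies are constant on a large common set.} Form the $U_j$ and $U'_j$ from these copies. By the definition of $\rho$ and (\ref{ext}),
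$$\sum_{j=1}^n\big(q_\ell(U_j)+q_\ell(U'_j)\big)\le4nC_1\rho\,(c+\epsilon)\le8C_1nq\le\theta.$$
Suppose that $W$ is regular and that every $U_j$ has $b_W<\theta$. Let $j\ge0$ be the largest index with $u^+_W(U_j)\ge\theta$. Then $f=j$ outside a fraction $3\theta$. It follows that $\Pr(W\text{ regular},\,f_x\ne f_z)\le7\theta$.

Given $(h,x,z)$, each $X^i$ separates $x$ from $z$ independently, with some probability $\delta$. As $n$ is odd,
$$1-(1-\delta)^n\le1-(1-2\delta)^n=2\,\Pr(f_x-f_z\text{ is odd}\mid h,x,z).$$
The same applies to the $X'^i$. So the probability that $W$ is regular and one of the $2n$ configurations separates $x$ from $z$ is at most $28\theta$.

Let $G$ be a largest subset of $V\cap W$ on which all $2n$ configurations are constant. Its fraction is at least the conditional probability that $x$ and $z$ are not separated. Let $\cal G$ be the event that $W$ is regular, $G$ has fraction at least $0.9$, and the first $n$ copies are accurate and unmarked. Markov's inequality gives
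$$\Pr({\cal G})\ge1-280\theta-np-n\epsilon_V\ge1/2.$$

\emph{One more marked copy shows up in the superposition.} Let $\Delta_k$ be the probability, over $x$ and $z$ only, that $(A_k,B_k)$ takes different values at $x$ and $z$. Put $\Delta_k=0$ if $W$ is not regular. Then $\Delta_k\le3b_W(A_k)+3b_W(B_k)$. For $k=n$ and $k=n+1$, the costs of $A_k$ and $B_k$ are at most $c_0$, by (\ref{AB}) and (\ref{ext}). Hence $\E\Delta_k\le6\eta_0$.

We claim that
\begin{equation}\label{claim}
\Delta_n+\Delta_{n+1}\ge\theta/4
\end{equation}
if $\cal G$ occurs and copy $n+1$ is marked and accurate. Suppose not. The pair $(A_k,B_k)$ is constant on a set $S_k$ of fraction at least $1-\Delta_k$. On $G$ each of the first $n$ pairs has opposite values, so $f+f'=n$ there. By (\ref{table}), $A_n\ne B_n$ on $G$, hence on $S_n$. So $f$ has constant parity on $S_n$.

Again by (\ref{table}), on $G$ the pair $(A_{n+1},B_{n+1})$ equals $(X^{n+1},X'^{n+1})$ in one fixed order. This last pair is thus constant on $G\cap S_{n+1}$. Being accurate, it has opposite values there. So $A_{n+1}\ne B_{n+1}$ on $S_{n+1}$, and the count $f$ for $n+1$ copies has constant parity on $S_{n+1}$. Comparing the two parities, $X^{n+1}$ is constant on $S_n\cap S_{n+1}$. But a marked accurate copy takes each sign on a fraction at least $\theta/4$. This proves (\ref{claim}).

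Since $y$ is independent of $h$, the marking of copy $n+1$ is independent of $h$ and of the other copies. The event of the claim therefore has probability at least $p/2-\epsilon_V\ge p/3$. By exchangeability of the copies,
\begin{align*}
\frac{\theta p}{12}&\le\E[\Delta_n;\text{ copy }n+1\text{ is marked}]+\E[\Delta_{n+1};\text{ only copy }n+1\text{ is marked}]\\
&\le6\eta_0p+\frac{6\eta_0}{n+1}\le\frac{12\eta_0p}{a}=0.06\,\theta p.
\end{align*}
This is a contradiction.
\end{proof}

The finite size criterion is the following condition at a single even scale $\ell_0$:
\begin{equation}\label{crit}
M_{\ell_0}(\sigma)\le\eta_0/2\quad\text{for all states with }c(\sigma)\le K\ell_0^{-d/2},\text{ on all large tori.}
\end{equation}
Constants $C'$ may depend on $V$, $\ell_0$ and $J$, but not on $L$, the scale or the state.

\begin{lemma}\label{L3}
There are $K=K(d,v_0)$ and $\ell(V)$ such that (\ref{crit}) with $\ell_0\ge\ell(V)$ has the following consequences. For $\ell=2^n\ell_0\le L/C$, every state satisfies
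\begin{equation}\label{bounds}
q_\ell+\Pr\big(\lambda_\ell(0)\ne\lambda_{2\ell}(0)\big)+\frac{\Pr(\lambda_\ell(0)\ne\lambda_\ell(x))}{1+|x|/\ell}\le C'\ell^{25/24}\big(c(\sigma)+\ell^{-3/2}\big),
\end{equation}
\begin{equation}\label{lro}
\max_x\Pr\big(\lambda_\ell(0)\ne\lambda_\ell(x)\big)\le C'\big(\ell^{-11/24}+L^{25/24}c(\sigma)\big).
\end{equation}
Moreover $m_*>0$, and the label $\lambda_\ell(0)$ of $\sigma^\pm$ tends to $\pm1$ in probability.
\end{lemma}

\begin{proof}
Let $k$ be a power of two, $\ell_j=k^j\ell_0$ and $c_j=K\ell_0^{-d/2}k^{-25j/24}$. We show by induction, as long as $\ell_j\le L$, that $M_{\ell_j}\le\eta_0$ for costs up to $c_j$. For a state of cost at most $c_{j+1}$, (\ref{step}) and Lemma \ref{L2} give
$$M_{\ell_{j+1}}\le\frac{\eta_0}2+Ck\sum_{i\le j}\Big(\frac{c_{j+1}+\ell_i^{-d/2}}{c_i}+\frac{C_V}{\ell_i}\Big)\le\frac{\eta_0}2+C\Big(k^{-1/24}+\frac kK+\frac{kC_V}{\ell_0}\Big).$$
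The sums are geometric because $d/2>25/24$. Choosing $k$, then $K$, then $\ell(V)$ large closes the induction.

Since $M_\ell$ increases under doubling, Lemma \ref{L2} applies at the dyadic scales between the $\ell_j$ too. It gives the bound on $q_\ell$. The other two terms in (\ref{bounds}) follow from (\ref{lab}), since a cube inherits the label of its $2^d$ subcubes when they agree. Summing (\ref{bounds}) over the dyadic scales from $\ell$ to $L/C$ gives (\ref{lro}).

Suppose that $\Pr(0\in V\cap D)=0$. The torus ground state lies between $\sigma^{-,R'}$ and $\sigma^{+,R'}$. With probability tending to one as $R'\to\infty$, its sum over $V\cap W_\ell$ then equals that of $(\sigma^{+,R'}+\sigma^{-,R'})/2$, which is an odd local function of $h$. A tie has probability at most $q_\ell+C_V/\ell$. So for large $\ell$, distant labels differ with probability close to $1/2$, contrary to (\ref{lro}). By symmetry $\E[\sigma_0^\pm;0\in V]=\pm\Pr(0\in V\cap D)$, and the ergodic theorem gives the last assertion.
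\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $v_0=m/2$, the corresponding $\eta_0$ and $K$, and $\eta=m\eta_0/8$. The state $\sigma^+$ shows that $|m_*-m|<\eta$. Choose $V=D_R$ at the coupling $J$, with $m_*\le v<m_*+\eta$.

Consider states on $\Z^d$ of cost at most $K\ell^{-d/2}$. By compactness, $\sigma_0^{-,R}\le\sigma_0\le\sigma_0^{+,R}$ with probability $1-o(1)$ as $\ell\to\infty$, uniformly over these states. Outside $V$ the two bounds coincide, and $\E[\sigma_0^{+,R};0\notin V]=0$ by symmetry. Hence $m_\ell=v(u^+-u^-)+o(1)$ and $u^++u^-=1+o(1)$ in $L^1$. Along the scales given by the hypothesis,
$$M_\ell=\frac{v-\E|m_\ell|}{2v}+o(1)\le\frac{3\eta_0}8+o(1).$$
An odd $\ell$ may be replaced by $\ell+1$. So at some even $\ell_0\ge\ell(V)$ all these states have $M_{\ell_0}\le0.4\,\eta_0$.

It follows that (\ref{crit}) holds, with this $V$, at all couplings $J'$ near $J$. Otherwise a limit of violating states, with $J'\to J$ and $L\to\infty$, would contradict the last bound. Lemma \ref{L3} gives $m_*(J')>0$, and Lemma \ref{L4} below gives $\tau(J')>0$.
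\end{proof}

\section{Surface tension}

\begin{theorem}\label{T2}
At any coupling the following are equivalent.
\begin{enumerate}
\item[(a)] For some $m>0$ and every $K$, $\liminf_\ell w_\ell(m,K\ell^{-d/2})=0$.
\item[(b)] There are exactly two phases, and $\tau>0$.
\item[(c)] $m_*>0$, and $w_\ell(m_*,c_\ell)\to0$ whenever $\ell c_\ell\to0$.
\end{enumerate}
They fail at $J_c$ and hold for all large $J$. In particular $\tau(J_c)=0$, unless some state of zero cost at $J_c$ is not supported on $\{\sigma^+,\sigma^-\}$.
\end{theorem}

Thus peaks which are sharp at energies of order $\ell^{d/2}$ per cube remain sharp at all energies $o(\ell^{d-1})$. We first remove the loss of $1/24$ in the exponent of Lemma \ref{L3}.

\begin{lemma}\label{L4}
Under the hypothesis of Lemma \ref{L3}, $\tau>0$.
\end{lemma}

\begin{proof}
At level $i$ put $\ell=2^{12i}\ell_0$, $r=2^{16i}\ell_0$ and $p_i(\sigma)=\Pr(\lambda_\ell(0)\ne\lambda_\ell(re_1))$. The torus is much larger than all these scales. By (\ref{bounds}),
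\begin{equation}\label{apriori}
p_i\le C'2^{33i/2}\big(c+2^{-18i}\big).
\end{equation}
For costs $c=O(2^{-17i})$ the right side of (\ref{bounds}) is $O(2^{-4i})$, and $p_i=O(2^{-i/2})$. For such states we have two operations.

We can shorten the distance. Changing the scale of the labels by (\ref{bounds}), and cutting the segment into $2^{16}$ pieces, gives $p_i\ge2^{-16}p_{i+1}-C'2^{-4i}$.

We can also double the density of walls. Apply Lemma \ref{L1} at scale $\ell$. By (\ref{AB}), one of $A_2$ and $B_2$ costs at most $2c+C'2^{-18i}$. Except with probability $C'2^{-4i}$, both pairs are accurate in a given cube and all four configurations have $b<\theta$. Then (\ref{table}) shows that the label of $A_2$ is the product of the signs of $y^1-\frac12$ and $y^2-\frac12$, and that $B_2$ has the opposite label. With the same error, the sign of $y-\frac12$ is the label of the original state. Since $y^1$ and $y^2$ are independent, the new value of $p_i$ is at least $2p_i(1-p_i)-C'2^{-4i}$.

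Say that $(\alpha,\beta)$ is attained at level $i$ if some state has $c\le\alpha2^{-17i}$ and $p_i\ge\beta2^{-i}$. Suppose that $(\alpha,\beta)\in[0,1]^2$ is attained at level $i+1$. One shortening and seventeen doublings show that $(\alpha+C'2^{-i},\,\beta-C'2^{-i/2})$ is attained at level $i$.

Fix $i_0$ large. If $(2^{-i_0},1)$ were attained at any level $i>i_0$, then $(C'2^{-i_0},\frac12)$ would be attained at level $i_0$. This contradicts (\ref{apriori}). Hence, for all $i>i_0$,
\begin{equation}\label{wall}
p_i(\sigma)>2^{-i}\quad\Longrightarrow\quad c(\sigma)\ge2^{-i_0-17i}.
\end{equation}
This also holds on $\Z^d$: close a large cube into a torus and translate at random.

Let $\Sigma'$ be defined like $\Sigma$, with the configurations $\sigma^\pm$ on the two planes in place of $\pm1$. The ground state energy is submodular in the boundary spins. Its mixed difference therefore increases with the two intervals of boundary values, and $\Sigma'\le\Sigma$.

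Place parallel slabs of width $n$ at spacing $S=2^{17i-1}\ell_0$, and fill the gaps alternately with $\sigma^+$ and $\sigma^-$. Tile each slab by boxes of lateral size $Q$, and use in each box the ground state which enters $\Sigma'$. A random translation gives a state with
$$c\le\frac1S\Big(\frac{\E\Sigma'}{2Q^{d-1}}+\frac{C'n}Q\Big).$$
For fixed $n,Q$ and $i\to\infty$, the last assertion of Lemma \ref{L3} gives $p_i\ge(1-o(1))\,r/S>2^{-i}$. Now (\ref{wall}) yields $\tau\ge2^{-i_0-1}\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Clearly (c) implies (a). Assume (a). Then $m=m_*$, and $\tau>0$ by Theorem \ref{T1}. In a state of zero cost the spatial mean of $\sigma$ is $\pm m_*$ almost surely. Together with $\sigma^-\le\sigma\le\sigma^+$ and translation invariance, this forces $\sigma\in\{\sigma^+,\sigma^-\}$. So (a) implies (b).

\emph{Positive surface tension gives stationary currents.} Let $\phi$ be a flow on the bonds of a finite graph, with $|\phi|\le J$. Put $g=h-\nabla^*\phi$, where $\nabla^*$ is the adjoint of the gradient. Then
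\begin{equation}\label{dual}
H_h(\sigma)=\sum_{\rm bonds}\big(J|\nabla\sigma|-\phi\nabla\sigma\big)+\sum_{\rm sites}\big(|g|-g\sigma\big)-\sum_{\rm sites}|g|.
\end{equation}
The terms of the first two sums are nonnegative. By the max-flow min-cut theorem there is an optimal flow, for which they vanish in every ground state.

In the box which defines $\Sigma$, contract each boundary plane to one vertex. Write $E_{st}=E_0+\beta_1s+\beta_2t-\Sigma st/4$, and give these two vertices the fields $\beta_1\pm\Sigma/4$ and $\beta_2\mp\Sigma/4$. For either choice of sign, the minimizers for $E_{++}$ and $E_{--}$ are both ground states. Let $\phi$ and $\phi'$ be optimal flows for the two choices.

On the set where the two minimizers differ, $g=g'=0$. On bonds leaving this set $\phi=\phi'$, since one of the minimizers breaks the bond. So the restriction $\psi$ of $\phi-\phi'$ to the bonds inside this set has no divergence in the box. It carries a flux $\Sigma/2$ from one plane to the other.

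Take a limit in law around a uniform site, along sizes which realize $\tau$. The limiting flows are stationary, and $-\E|g_0|=-\E|g'_0|$ is the ground state energy per site. The current $\psi$ is supported in every $D_R$, hence in $D$. Couple the flows to any state $\sigma$, independently given $h$. The mean of (\ref{dual}) per site, for $\phi$ and for $\phi'$, gives
\begin{equation}\label{cur}
\E\sum_i|\psi_i\nabla_i\sigma|\le2c(\sigma).
\end{equation}
This survives replacing $\psi$ by $\E[\psi\mid h]$ and averaging over transverse reflections. So for each direction $j$ there is a bounded, covariant, divergence free current $\psi^j(h)$, supported in $D$, which satisfies (\ref{cur}) and $\E\psi^j_i=\tau\delta_{ij}$. In particular $\tau>0$ implies $m_*>0$.

\emph{(b) implies (c).} Let a bar denote the moving average over cubes of side $R$, and put
$$\varepsilon_{ij}=\overline{\psi_i^j\sigma}-\frac{\tau}{m_*}\,\delta_{ij}\,\bar\sigma.$$
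For $\sigma=\sigma^\pm$ this has mean zero, since $\sigma^\pm=\pm1$ on $D$. There are only two phases, so compactness and the ergodic theorem show that $\varepsilon_{ij}$ and $|\bar\sigma|-m_*$ tend to zero in $L^2$ when first $c(\sigma)\to0$ and then $R\to\infty$. As $\psi^j$ has no divergence, (\ref{cur}) gives
$$\frac{\tau}{m_*}\nabla_j^*\bar\sigma=\zeta_j-\sum_i\nabla_i^*\varepsilon_{ij},\qquad\E|\zeta_j|\le2c(\sigma).$$
Let $T=(\ell^{-2}-\Delta)^{-1}$, with $\Delta$ the lattice Laplacian. Multiply by $\nabla_j^*T\bar\sigma$, sum over $j$ and take the mean. The kernel of $\nabla^*_jT$ has absolute sum at most $C\ell$, and the Fourier multiplier of $\nabla_i\nabla^*_jT$ is bounded by one. Hence
$$\frac{\tau}{m_*}\,\E\big[\bar\sigma\,(-\Delta T)\bar\sigma\big]\le C\ell\,c(\sigma)+C\max_{i,j}\|\varepsilon_{ij}\|_2 .$$
The multiplier of $-\Delta T$ at wave vector $k$ is at least $\min(1,\ell^2|k|^2)/C$. So the mean on the left is at least $\E|m_\ell(\bar\sigma)-\bar\sigma_0|^2/C$. Finally $|m_\ell(\bar\sigma)-m_\ell(\sigma)|\le CR/\ell$. Letting $\ell\to\infty$ and then $R\to\infty$ proves (c). The statements about $J_c$ now follow from Theorem \ref{T1}.

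\emph{Large $J$.} Take for $V$ the whole lattice. Every state has $J\,\E\sum_i|\nabla_i\sigma|\le c(\sigma)+1$, so $M_\ell\le C\ell\,(c(\sigma)+1)/J$. Thus (\ref{crit}) holds for large $J$, and $m_*>0$, $\tau>0$. To count the phases we use the field reversal of DZ and the coarse graining of FFS.

It suffices to consider an ergodic state of zero cost. Call two broken bonds adjacent if they lie in a common unit square, and call the components contours. Suppose that the bonds of infinite contours have density $\alpha>0$. In a cube of side $n$, a power of two, let $\Gamma$ be the union of the contours which reach the boundary. Then $|\Gamma|/n^d\to\alpha$ in probability.

The set $\Gamma$ meets each unit square in an even number of bonds, so it is the set of broken bonds of some configuration $\xi$. Let $E(h)$ be the ground state energy of the cube with free boundary. Since $H_{h\xi}(\sigma\xi)=H_h(\sigma)-2J|\Gamma|$ and $\sigma$ is a ground state,
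\begin{equation}\label{peierls}
2J|\Gamma|\le E(h)-E(h\xi)+CJn^{d-1}.
\end{equation}

Consider all $\xi$ with at most $s=2\alpha n^d$ broken bonds, all connected to the boundary. Let $\xi_k$ be the majority of $\xi$ on dyadic cubes of side $2^k$. The isoperimetric inequality gives $\|\xi-\xi_k\|_1\le C2^ks$. It also shows that at most $s_k=Cs2^{-k(d-1)}$ adjacent pairs of cubes have different majorities. These pairs lie along a walk of length $Cs$ from a corner, which runs around a spanning tree of the contours and the boundary. Listing their successive displacements shows that $\xi_k$ takes at most $\exp(C(k+1)s_k)$ values.

The difference $E(h\xi)-E(h\xi')$ is an odd Lipschitz function of the fields on $\{\xi\ne\xi'\}$. It is therefore centred and sub-Gaussian, with variance parameter $C\|\xi-\xi'\|_1$. At the top scale $\xi_k$ is constant. Summing the maxima of the increments gives, for large $n$,
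$$\E\max_\xi\big(E(h)-E(h\xi)\big)\le Cn^{d/2}+Cs\sum_{k\ge0}\sqrt{(k+1)\,2^{-k(d-2)}}\le Cs.$$
For large $J$ this contradicts (\ref{peierls}). So all contours are finite.

A finite contour cannot separate two infinite clusters. Hence $\sigma$ does not have infinite clusters of both signs. If it has no infinite minus cluster, all components of $\{\sigma\ne\sigma^+\}$ are finite. Reversing one of them would cost exactly zero energy, which has probability zero. So $\sigma=\sigma^+$, and in the other case $\sigma=\sigma^-$.
\end{proof}

\section{Magnetic susceptibility}

We now turn to the quantities measured by PS. Let $m(t)$ be the ground state magnetization of the torus in the additional uniform field $\delta h=tN^{-1/2}$. Let $S$ be the sign of $m(0)$, chosen by a coin if $m(0)=0$. For $t>0$ put
$$dm=|m(-St)-m(0)|,\qquad\chi_\pm=\sqrt N\,\lim_{t\downarrow0}t^{-1}\E|m(\pm St)-m(0)|.$$
Let $a_n$ be the squared norm of the component of degree $n$ in the Hermite expansion of $\sigma_0^+$, and set
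$$s^2=\sum_{n\ \rm even}\frac{a_n}{n+1},\qquad\kappa=\frac{m_*}s.$$
Since $a_0=m_*^2$ and $\sum a_n=1$, we have $3m_*^2/(1+2m_*^2)\le\kappa^2\le1$.

\begin{theorem}\label{T3}
Assume the equivalent conditions of Theorem \ref{T2}. As $L\to\infty$, the law of $dm$ converges to
$$(1-p)\,\delta_0+p\,\delta_{2m_*},\qquad p={\rm erf}\big(\kappa t/\sqrt2\big).$$
Moreover $\chi_-/\sqrt N\to m_*\kappa\sqrt{8/\pi}$ and $\chi_+/\sqrt N\to0$. In particular $\chi_-/\chi_+\to\infty$.
\end{theorem}

The picture of two competing Gaussian energies appears in \cite{LMPRR}. A central limit theorem for the energy with plus boundary conditions was proved by Chatterjee \cite{C}. What is needed here in addition is that the whole torus lies in one phase.

\begin{proof}
Let $\sigma$ be a random configuration of the torus with mean excess energy $O(\sqrt N)$, and let $S(\sigma)$ be the sign of its magnetization. We claim that
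\begin{equation}\label{pure}
\lim_{R\to\infty}\limsup_{L\to\infty}\frac1N\,\E\sum_x\big|\sigma_x-\sigma_x^{S(\sigma),R}\big|=0.
\end{equation}
A random translation makes $\sigma$ a state of cost $O(L^{-d/2})$. Its limits are supported on $\{\sigma^+,\sigma^-\}$. The proof of Theorem \ref{T1} shows that Lemma \ref{L3} applies. So $\sigma_0=\sigma_0^{\lambda_\ell(0),R}$ with probability tending to one, as $L\to\infty$ and then $\ell,R\to\infty$. By (\ref{lro}), $\lambda_\ell(0)$ may be replaced by the label at one uniformly chosen site. The magnetization is then close to $m_*$ times this label, and (\ref{pure}) follows.

Let $F^\pm(h)$ be the maximum of $-H_h$ over configurations with $\pm\sum\sigma_x\ge0$. These functions are convex and $\sqrt N$-Lipschitz, and $F^-(h)=F^+(-h)$. Hence $\E|F^+-F^-|\le2\sqrt N$. So (\ref{pure}) applies to both maximizers, also after adding a field $tN^{-1/2}$ with bounded $t$. By convexity,
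\begin{equation}\label{shift}
F^\pm(h+tN^{-1/2})=F^\pm(h)\pm tm_*\sqrt N+o(\sqrt N)\quad\text{in probability.}
\end{equation}

Let $\cal N$ be the operator which multiplies Hermite components of degree $n$ by $n$. Put ${\cal D}u=\sum_x(h_x-\partial_x)(1+{\cal N})^{-1}u_x$. Degree by degree one checks that $\cal D$ is a contraction in $L^2$ and that $F-\E F={\cal D}\nabla_hF$. The gradient of $F^+$ is its maximizer. By (\ref{pure}), replacing it by $\sigma^{+,R}$ changes $N^{-1/2}{\cal D}\nabla_hF^+$ by an arbitrarily small amount in $L^2$.

Now ${\cal D}\sigma^{+,R}$ is a sum of translates of a centred, square integrable, local function. Its odd part obeys the central limit theorem for finitely dependent variables. The component of $F$ of degree $n+1$ has variance $(n+1)^{-1}$ times the squared norm of the component of $\nabla_hF$ of degree $n$. Hence $Z_L=(F^+-F^-)/(2s\sqrt N)$ converges in law to a standard Gaussian. By (\ref{pure}) and (\ref{shift}),
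$$m(t)-m_*\,{\rm sign}(Z_L+\kappa t)\to0\quad\text{in probability.}$$
In the limit the sample reverses exactly when $|Z_L|<\kappa t$. This gives the law of $dm$.

The parameter $t$ shifts the standard Gaussian $Z=N^{-1/2}\sum h_x$. So the second derivative of $\E m(t)$ is bounded uniformly in $L$, and its first derivative converges to that of $m_*\,{\rm erf}(\kappa t/\sqrt2)$. This gives $(\chi_++\chi_-)/\sqrt N\to m_*\kappa\sqrt{8/\pi}$.

With the other components of $h$ fixed, the magnetization is a nondecreasing step function of $Z$. Only its jumps which do not go from a negative to a positive value contribute to $\chi_+/\sqrt N$. Each contributes at most its size times the Gaussian density at its position.

Fix $A$, and apply (\ref{pure}) to the ground state at a value $t\in[-2A,2A]$ which maximizes $\big||m(t)|-m_*\big|$. This maximum tends to zero in probability. So if $|Z|\le A$, the contributing jumps located in $(-A,A)$ have total size $o(1)$. Therefore $\limsup\chi_+/\sqrt N\le Ce^{-A^2/2}$, and $A$ is arbitrary.
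\end{proof}

\section{Discussion}

Two sharp peaks in the bulk excitations characterize an ordinary ferromagnetic phase, with two states and a positive surface tension. In that phase the weight of the second peak is an error function of $\delta h\,L^{d/2}$. Its only parameter $\kappa$ lies between $0.98$ and $1$ when $m_*\ge0.95$. The ratio of the susceptibilities diverges there, in contrast with the size independent ratio which PS found at $J_c$.

At the critical point the peaks cannot stay both separated and sharp. If $m_*(J_c)=0$, they merge. If $m_*(J_c)>0$, Theorem \ref{T1} provides at every large scale excitations of energy $O(\ell^{d/2})$ per cube in which a fixed fraction of the cubes has an intermediate magnetization. This holds whatever the order of the transition, and it uses no scaling hypothesis.

Three limitations should be kept in mind. Theorem \ref{T1} concerns all bulk excitations of a given energy, with $L\to\infty$ taken first. It does not determine the limit at $J_c$ of the histogram of PS, who select excitations by a uniform field at $\ell=L$. The constant $\eta$ is very small, so narrow peaks at simulated sizes are compatible with it. Finally, we have not decided whether $m_*(J_c)=0$.

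\begin{thebibliography}{99}
\bibitem{AAS} J.-C. Angl\`es d'Auriac and N. Sourlas, Europhys. Lett. 39 (1997) 473.
\bibitem{MF} A. A. Middleton and D. S. Fisher, Phys. Rev. B 65 (2002) 134411.
\bibitem{FMM} N. G. Fytas and V. Mart\'in-Mayor, Phys. Rev. Lett. 110 (2013) 227201.
\bibitem{PS} M. Picco and N. Sourlas, On the phase transition of the 3D random field Ising model, arXiv:1310.2364.
\bibitem{I} J. Z. Imbrie, Commun. Math. Phys. 98 (1985) 145.
\bibitem{BK} J. Bricmont and A. Kupiainen, Commun. Math. Phys. 116 (1988) 539.
\bibitem{DZ} J. Ding and Z. Zhuang, Long range order for random field Ising and Potts models, arXiv:2110.04531.
\bibitem{FFS} D. S. Fisher, J. Fr\"ohlich and T. Spencer, J. Stat. Phys. 34 (1984) 863.
\bibitem{DLX} J. Ding, Y. Liu and A. Xia, Long range order for three-dimensional random field Ising model throughout the entire low temperature regime, arXiv:2209.13998.
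\bibitem{GM} G. R. Grimmett and J. M. Marstrand, Proc. Roy. Soc. London A 430 (1990) 439.
\bibitem{B} T. Bodineau, Probab. Theory Relat. Fields 132 (2005) 83.
\bibitem{WY} W. Wu and S. Yang, A new proof for $\theta(p_c)=0$, arXiv:2612.32129.
\bibitem{IM} Y. Imry and S.-K. Ma, Phys. Rev. Lett. 35 (1975) 1399.
\bibitem{AP} M. Aizenman and R. Peled, A power-law upper bound on the correlations in the 2D random field Ising model, arXiv:1808.08351.
\bibitem{T} M. Talagrand, Geom. Funct. Anal. 6 (1996) 587.
\bibitem{LMPRR} C. Lucibello, F. Morone, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Anomalous finite size corrections in random field models, arXiv:1406.6577.
\bibitem{C} S. Chatterjee, Central limit theorem for the free energy of the random field Ising model, arXiv:1710.09013.
\end{thebibliography}

\end{document}
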